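\documentclass{article}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{\rule{1mm}{3mm}}
\newenvironment{proof}{\vspace*{\parsep}\noindent {\bf proof:}}{\qed\\[1em]}
\usepackage{amsmath, amssymb}
\newcommand{\Bool}{\mathrm{Bool}}
\newcommand{\bit}{\mathrm{bit}}
\begin{document}

\title{The PER Model and Relational Parametricity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The PER model of System F over the natural numbers is not relationally parametric.
\end{abstract}

\section{Introduction}

System F, the polymorphic $\lambda$-calculus of Girard \cite{girard} and Reynolds \cite{rey74}, has types built from variables by $\rightarrow$ and $\forall$. Its best known model, which goes back to Girard and to Troelstra \cite{tr}, interprets types as partial equivalence relations. A PER is a symmetric and transitive relation $A$ on $\omega$. We write $a \sim_A a'$ for $(a,a') \in A$, $|A|$ for $\{a \mid a \sim_A a\}$, and $e \cdot a$ for the value of the $e^{th}$ partial recursive function at $a$. The clauses of the model are:
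\begin{itemize}
\item Variables range over all PERs.
\item $e \sim_{A \rightarrow B} e'$ iff, whenever $a \sim_A a'$, both $e \cdot a$ and $e' \cdot a'$ are defined and $e \cdot a \sim_B e' \cdot a'$.
\item $\forall X.\,\sigma(X)$ is the intersection of the PERs $\sigma(A)$, over all PERs $A$.
\end{itemize}
A closed term denotes the equivalence class of the program obtained by erasing its types.

Reynolds \cite{rey83} proposed a test for whether a polymorphic function treats all types alike: it should preserve relations. A {\it relation} $R : A \leftrightarrow A'$ between PERs is a subset of $|A| \times |A'|$ which respects $\sim_A$ and $\sim_{A'}$. Once each free variable has been assigned a relation, a type has a left PER and a right PER, and a relation between the two is defined as follows, for $e$ and $e'$ in their respective domains:
\begin{itemize}
\item $e$ and $e'$ are related at a variable iff they stand in the relation assigned to it.
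\item $e$ and $e'$ are related at $\sigma \rightarrow \tau$ iff, whenever $a$ and $a'$ are related at $\sigma$, $e \cdot a$ and $e' \cdot a'$ are related at $\tau$.
\item $e$ and $e'$ are related at $\forall X.\,\sigma$ iff they are related at $\sigma$ for every assignment of a relation to $X$.
\end{itemize}
By Reynolds's Abstraction Theorem, the denotation of a closed term is related to itself. The model is {\it relationally parametric} if assigning identity relations to the variables always yields the identity relation. For a closed type $\sigma$, this says that $e$ and $e'$ are related at $\sigma$ iff $e \sim_\sigma e'$.

The question whether the PER model is parametric dates from the work of Bainbridge, Freyd, Scedrov and Scott \cite{bfss}. They obtained a parametric model by discarding, at each quantifier, the elements that fail to preserve relations, which leaves open whether anything gets discarded. There was evidence that nothing does. In the unmodified model the polymorphic natural numbers are standard \cite{freyd}, all algebraic types are initial algebras \cite{hrr}, and polymorphic elements are dinatural \cite{frr}. On the negative side, Rummelhoff \cite{rum} constructed a different combinatory algebra over which the polymorphic natural numbers are non-standard, so that its PER model is not parametric. By \cite{freyd}, that cannot happen over $\omega$, and as far as I know the original question has remained open. We answer it here.

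\begin{theorem}\label{main}
The PER model over $\omega$ is not relationally parametric. Both of the required inclusions fail, already at closed types:
\begin{enumerate}
\item There is a closed type $T$ which is inhabited in the model, but at which no pair of elements is related. In particular no element of $T$ is related to itself.
\item There are closed terms $M_0, M_1$ of a closed type $E$ whose denotations are related but unequal. Indeed, some element of $E \rightarrow \Bool$ in the model sends one to true and the other to false, although no closed term of that type separates them.
\end{enumerate}
\end{theorem}

Parametricity is the source of the ``free theorems'' about polymorphic programs \cite{wadler}, and of the principle that two implementations of an abstract data type are equal when they are linked by a simulation \cite{pa}. The theorem shows that neither may be assumed in the PER model. In part 2, $E$ is an existential type, $M_0$ and $M_1$ are two such implementations, and the model contains a client that tells them apart. So the modification in \cite{bfss} is necessary.

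Our setting shares a feature with Lubarsky's interpretation of CZF with full Separation in Second Order Arithmetic \cite{lub}. (For the connection between that model and PERs, see \cite{bm}.) There, as here, a realizer has no access to the sets being quantified over, so one number may be doing its job for many sets at once. Lubarsky's proof of Fullness turns this to advantage: by running a realizer on inputs of one's own choosing, one extracts information that is correct for {\it every} set for which that realizer works. We will find a type $S(X)$ such that running any of its elements on one well-chosen input semi-decides whether $X$ is empty. Relations do not register that this information is present.

Two ingredients are borrowed. The input is a program that changes its behavior once it sees a computation on its own index halt, a device familiar from proofs of the Kreisel--Lacombe--Shoenfield theorem \cite{kls} and from propositional realizability logic \cite{plisko}. The shape of $S(X)$ is adapted from Scott's axiom \cite{kp} and Rose's formula \cite{rose}. For more on PER models and on the semantics of parametricity, see \cite{hyland, rr, birk}.

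\section{Interpreting the Counterexample by PERs}

In this section we define the types $T$ and $E$, and construct an element of $T$.

NOTATION: Application associates to the left, and any assertion about $e \cdot a$ includes that it is defined. $\lambda x.P(x)$ is an index for the procedure $P$, obtained recursively from whatever parameters $P$ has, and $K(n)$ is $\lambda x.n$. The PER $[n]$ is $\{(n,n)\}$, and the PER $N$ is equality on $\omega$. In types, $\rightarrow$ associates to the right and the scope of $\forall$ extends as far right as possible. We abbreviate
$$\bot = \forall X.\,X, \quad \neg \sigma = \sigma \rightarrow \bot, \quad 1 = \forall X.\,X \rightarrow X, \quad \Bool = \forall Z.\,Z \rightarrow Z \rightarrow Z.$$
The PER $\bot$ is empty and $1$ is not. If $A$ is empty then $\neg A = \omega \times \omega$ and $\neg\neg A$ is empty. If $A$ is non-empty then $\neg A$ is empty and $\neg\neg A = \omega \times \omega$. True and false are denoted by $b_0 = \lambda x.\lambda y.x$ and $b_1 = \lambda x.\lambda y.y$. They are inequivalent in $\Bool$, as one sees by taking $Z = N$ and applying them to 0 and 1.

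The types we need are these:
\begin{align*}
D(X) &= \forall Z.\,(\neg X \rightarrow Z) \rightarrow (\neg\neg X \rightarrow Z) \rightarrow Z,\\
S(X) &= \forall Y.\,\neg\neg Y \rightarrow ((X \rightarrow Y) \rightarrow D(X)) \rightarrow D(X),\\
P(X,Z) &= \forall Y.\,\neg\neg Y \rightarrow ((\neg X \rightarrow Y) \rightarrow D(X)) \rightarrow Z,\\
T &= \forall X.\,S(X) \rightarrow \forall Z.\,P(X,Z) \rightarrow Z,\\
E &= \forall Z.\,(\forall X.\,S(X) \rightarrow P(X,\Bool) \rightarrow Z) \rightarrow Z.
\end{align*}
$D(X)$ is the usual encoding of the sum $\neg X + \neg\neg X$, and $E$ that of $\exists X.\,S(X) \times P(X,\Bool)$.

An element of $D(A)$ says outright whether $A$ is empty. To make this precise, let
$$d_0 = \lambda f.\lambda g.\,f \cdot 0, \qquad d_1 = \lambda f.\lambda g.\,g \cdot 0, \qquad \bit(d) \simeq d \cdot K(0) \cdot K(1).$$

\begin{lemma}\label{bit}
Let $i = 0$ if $A$ is empty, and $i = 1$ otherwise. Then $d_i \in |D(A)|$, and $\bit(d) = i$ for every $d \in |D(A)|$.
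\end{lemma}

\begin{proof}
Suppose $A$ is empty. Then $0 \in |\neg A|$, so for any PER $B$, if $f \sim_{\neg A \rightarrow B} f'$ then $f \cdot 0 \sim_B f' \cdot 0$. This gives $d_0 \in |D(A)|$. Given $d \in |D(A)|$, take $Z = [0]$. Clearly $K(0) \in |\neg A \rightarrow [0]|$. Also $K(1) \in |\neg\neg A \rightarrow [0]|$, because $\neg\neg A$ is empty. Hence $\bit(d) = 0$. For non-empty $A$, exchange the roles of the two arguments and take $Z = [1]$.
\end{proof}

Since a program cannot see the PER $Y$, we are free to choose $Y$ after the program has been written. The next lemma uses this freedom to dispose of finitely many wrong answers.

\begin{lemma}\label{cofinite}
Let $U$ and $V$ be PERs, with $U$ non-empty, and let $v \in |V|$. Suppose $h \cdot k = v$ for all but finitely many $k$. Then there is a non-empty PER $Y$ such that $h \sim_{(U \rightarrow Y) \rightarrow V} K(v)$.
\end{lemma}

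\begin{proof}
Fix $u \in |U|$. Choose $n$ which is not the value of $k \cdot u$ for any of the finitely many exceptional $k$, and let $Y = [n]$. If $k \sim_{U \rightarrow Y} k'$ then $k \cdot u = n$, so $k$ is not exceptional. Therefore $h \cdot k = v = K(v) \cdot k'$.
\end{proof}

Now we describe the input on which an element $s$ of $S(A)$ is to be run. By the Recursion Theorem with parameters, there is a total recursive map $s \mapsto h_s$ such that, for all $s$ and $k$,
$$h_s \cdot k = \begin{cases} d_1 & \text{if the computation of $\bit(s \cdot 0 \cdot h_s)$ returns 0 within $k$ steps,}\\ d_0 & \text{otherwise.}\end{cases}$$
Let $W = \{ s \mid \bit(s \cdot 0 \cdot h_s) = 0 \}$. If $s \in W$, then $h_s \cdot k = d_1$ for all but finitely many $k$. If $s \notin W$, then $h_s \cdot k = d_0$ for all $k$.

\begin{lemma}\label{test}
For every PER $A$ and every $s \in |S(A)|$, $s \in W$ iff $A$ is empty.
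\end{lemma}

\begin{proof}
Suppose $A$ is empty and $s \notin W$. Then $h_s$ has the constant value $d_0 \in |D(A)|$. With $Y = [0]$, we have $0 \in |\neg\neg Y|$ and $h_s \in |(A \rightarrow Y) \rightarrow D(A)|$. So $s \cdot 0 \cdot h_s \in |D(A)|$. By Lemma \ref{bit} its bit is 0, which puts $s$ in $W$, a contradiction.

Suppose $A$ is non-empty and $s \in W$. Then $h_s \cdot k = d_1 \in |D(A)|$ for all but finitely many $k$. By Lemma \ref{cofinite}, with $U = A$, there is a non-empty $Y$ with $h_s \in |(A \rightarrow Y) \rightarrow D(A)|$. Using this $Y$, we again get $s \cdot 0 \cdot h_s \in |D(A)|$. This time its bit is 1, contradicting $s \in W$.
\end{proof}

Let $g_s$ be an index, obtained recursively from $s$, for the function that gives the answers opposite to those of $h_s$: if $h_s \cdot k = d_j$ then $g_s \cdot k = d_{1-j}$. Let
$$t = \lambda s.\lambda c.\; c \cdot 0 \cdot g_s.$$

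\begin{lemma}\label{inhabited}
$t \in |T|$.
\end{lemma}

\begin{proof}
Fix a PER $A$, and let $i$ be as in Lemma \ref{bit}. We claim that for each $s \in |S(A)|$ there is a non-empty $Y$ such that
$$g_s \sim_{(\neg A \rightarrow Y) \rightarrow D(A)} K(d_i).$$
If $A$ is empty, then $s \in W$ by Lemma \ref{test}, so $g_s \cdot k = d_0$ for all but finitely many $k$. As $\neg A$ is non-empty, Lemma \ref{cofinite} applies with $U = \neg A$. If $A$ is non-empty, then $s \notin W$, so $g_s \cdot k = d_1$ for all $k$, and any non-empty $Y$ will do. This proves the claim.

Now suppose $s \sim_{S(A)} s'$. Both $t \cdot s$ and $t \cdot s'$ are defined. Let $B$ be any PER, and suppose $c \sim_{P(A,B)} c'$. Then
$$c \cdot 0 \cdot g_s \;\sim_B\; c \cdot 0 \cdot K(d_i) \;\sim_B\; c' \cdot 0 \cdot K(d_i) \;\sim_B\; c' \cdot 0 \cdot g_{s'}.$$
The three steps use three instances of the quantifier $\forall Y$ in $P(A,B)$: the PER given by the claim for $s$, then $[0]$, and then the PER given by the claim for $s'$. Hence $t \cdot s \cdot c \sim_B t \cdot s' \cdot c'$, as required.
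\end{proof}

\section{Interpreting the Counterexample by Relations}

Let $\sigma_0 = \bot$ and $\sigma_1 = 1$, and let $R_0 : \sigma_0 \leftrightarrow \sigma_1$ be the empty relation. It is the graph of the unique map from $\bot$ to $1$.

\begin{lemma}\label{related}
Assign $R_0$ to $X$, and any relation $Q : B_0 \leftrightarrow B_1$ to $Z$.
\begin{enumerate}
\item[(a)] No pair is related at $D(X)$.
\item[(b)] Every element of $|S(\sigma_0)|$ is related at $S(X)$ to every element of $|S(\sigma_1)|$.
\item[(c)] Every element of $|P(\sigma_0,B_0)|$ is related at $P(X,Z)$ to every element of $|P(\sigma_1,B_1)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), suppose $d$ and $d'$ are related. Assign the identity relation on $N$ to the bound variable of $D(X)$. Then $K(0)$ is related to itself, and so is $K(1)$. So $\bit(d) = \bit(d')$. By Lemma \ref{bit}, these bits are 0 and 1.

We treat (b) and (c) together. Both types have the form
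$$\forall Y.\,\neg\neg Y \rightarrow ((U \rightarrow Y) \rightarrow D(X)) \rightarrow V,$$
where $U$ is $X$ or $\neg X$. In either case one of the two PERs of $U$ is empty, so no pair is related at $U$.

Assign any relation $Y_0 \leftrightarrow Y_1$ to $Y$. If $Y_0$ or $Y_1$ is empty, then no pair is related at $\neg\neg Y$, and there is nothing to check. Otherwise pick $y_0 \in |Y_0|$ and $y_1 \in |Y_1|$. Then $K(y_0)$ and $K(y_1)$ belong to the left and right PERs of $U \rightarrow Y$, and they are related vacuously. A pair related at $(U \rightarrow Y) \rightarrow D(X)$ would send them to a pair related at $D(X)$, contrary to (a). So no pair is related at the type of the second argument, and again there is nothing to check.
\end{proof}

For $j = 0, 1$, let $s_j = K(K(d_j))$. By Lemma \ref{bit}, $s_j \in |S(\sigma_j)|$, and by Lemma \ref{related}, $s_0$ and $s_1$ are related when $R_0$ is assigned to $X$. We can now verify the two parts of Theorem \ref{main}.

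\begin{enumerate}
\item an inhabited type with no related pair

$T$ is inhabited by Lemma \ref{inhabited}. Suppose $e_0$ and $e_1$ are related at $T$. Assign $R_0$ to $X$ and the identity relation on $N$ to $Z$. The numbers $K(K(j))$ belong to $|P(\sigma_j,N)|$, so by Lemma \ref{related} they are related. It follows that
$$e_0 \cdot s_0 \cdot K(K(0)) = e_1 \cdot s_1 \cdot K(K(1)).$$
But $K(K(j))$ also belongs to $|P(\sigma_j,[j])|$. Since $e_j \in |T|$, taking $Z = [j]$ gives $e_j \cdot s_j \cdot K(K(j)) = j$. So $0 = 1$, a contradiction.

\item related terms with unequal denotations

Define closed terms $\delta_j$ of type $D(\sigma_j)$ by
\begin{align*}
\delta_0 &= \Lambda Z.\lambda f.\lambda g.\; f\,(\lambda x^{\bot}.x),\\
\delta_1 &= \Lambda Z.\lambda f.\lambda g.\; g\,(\lambda u^{\neg 1}.\,u\,(\Lambda X.\lambda x^{X}.x)).
\end{align*}
All numbers are equivalent in $\neg\bot$ and in $\neg\neg 1$, so $\delta_j$ denotes the class of $d_j$. Let $\beta_0$ and $\beta_1$ be the terms true and false, and let
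$$M_j = \Lambda Z.\lambda f.\; f\,\sigma_j\,(\Lambda Y.\lambda a.\lambda h.\,\delta_j)\,(\Lambda Y.\lambda a.\lambda h.\,\beta_j).$$
This is a closed term of type $E$. It denotes the class of $m_j = \lambda f.\,f \cdot s_j \cdot c_j$, where $c_j = K(K(b_j)) \in |P(\sigma_j,\Bool)|$.

To see that $m_0$ and $m_1$ are related, assign any relation $Q$ to $Z$, and let $f_0$ and $f_1$ be related at $\forall X.\,S(X) \rightarrow P(X,\Bool) \rightarrow Z$. Assign $R_0$ to $X$. We know that $s_0$ and $s_1$ are related. So are $c_0$ and $c_1$, by Lemma \ref{related}(c) applied to the relation that interprets $\Bool$. Hence $(f_0 \cdot s_0 \cdot c_0,\; f_1 \cdot s_1 \cdot c_1) \in Q$, which is what was needed.

To separate them, note that by Lemma \ref{inhabited}
$$t \in |\forall X.\,S(X) \rightarrow P(X,\Bool) \rightarrow \Bool|.$$
Taking $Z = \Bool$ in $E$ shows that $\lambda m.\,m \cdot t$ belongs to $|E \rightarrow \Bool|$. Its value at $m_j$ is
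$$m_j \cdot t = t \cdot s_j \cdot c_j = c_j \cdot 0 \cdot g_{s_j} = b_j.$$
In particular $m_0 \not\sim_E m_1$.

Finally, let $L$ be a closed term of type $E \rightarrow \Bool$, denoting the class of $l$. By the Abstraction Theorem, $l \cdot m_0$ and $l \cdot m_1$ are related at $\Bool$. Using the identity relation on $N$, we get $l \cdot m_0 \cdot 0 \cdot 1 = l \cdot m_1 \cdot 0 \cdot 1$. Each of $L M_0$ and $L M_1$ normalizes to true or to false, so they normalize to the same one.
\end{enumerate}

This completes the proof of Theorem \ref{main}. The result does not depend much on which relations are admitted. The only relations we chose for ourselves were $R_0$ and the identity on $N$, and both are graphs of maps. So the theorem remains true if the relational quantifier is restricted to any class of relations that contains the graphs. The proof also applies unchanged to computation relative to an oracle. It does rely on counting steps and on nested quantifiers, and we make no claim about PER models over continuous algebras such as Scott's graph model, or about types whose quantifiers all stand in front.

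\end{document}
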